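\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{exa}{Example}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\bull}{{\scriptscriptstyle \bullet}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Families of rational curves on Grassmannians]
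{Quantum equals classical for families of rational curves on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a ``quantum equals classical'' theorem for the variety of rational
maps to a type $A$ Grassmannian which satisfy three arbitrary incidence
conditions, with no hypothesis on dimension or general position. Its number
of points over a finite field, its Hodge-Deligne polynomial, and its Euler
characteristic are given, in all degrees at once, by triple intersections on
two-step flag varieties. For the Euler characteristic we also obtain
symplectic and orthogonal analogues. As an application, the quantum product
on the cotangent bundle of each of these Grassmannians is expressed in
classical terms. No formula of the same kind exists for any other flag
variety of type $A$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

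\noindent
This paper extends the ``quantum equals classical'' theorem of Buch, Kresch,
and Tamvakis \cite{BKT} from finite sets of rational curves to families of
any dimension. Let $M_d$ be the variety of degree $d$ maps from $\bP^1$ to the
Grassmannian $G(k,n)$ which send $0$, $1$, and $\infty$ into three given
subvarieties. When these are Schubert varieties in general position and $M_d$
has expected dimension zero, the theorem of \cite{BKT} identifies $M_d$ with a
triple intersection in a two-step flag variety. Here both hypotheses are
dropped. For arbitrary conditions and every $d$, we compute the number of
points of $M_d$ over a finite field, its Hodge-Deligne polynomial, and its
topological Euler characteristic from triple intersections on the $k+1$ flag
varieties $F(k-j,n-j;n)$ (Theorems \ref{thm:main} and \ref{thm:euler}). For
Lagrangian and maximal orthogonal Grassmannians we prove such a formula for
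the Euler characteristic (Theorems \ref{thm:lg} and \ref{thm:og}).

The proof in \cite{BKT} sends a curve to its kernel and span. This method was
extended to all cominuscule varieties by Chaput, Manivel, and Perrin
\cite{CMP}, and to equivariant $K$-theory by Buch and Mihalcea \cite{BM} and
Chaput and Perrin \cite{CP}; special degrees on other flag varieties are
treated in \cite{LL,BCX}. The $K$-theoretic theorem also allows $M_d$ to have
positive dimension. It computes the holomorphic Euler characteristic of a
compactification, and it depends on the birational invariance of this number.
The invariants considered here are not birational, so that degenerate curves
cannot be discarded. We count subsheaves of the trivial bundle instead, with a
Gauss sum as a weight at the point $\infty$. The weight makes all subsheaves
with a summand of degree less than $-1$ cancel, and a Fourier transform turns
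the rest into a sum over two-step flags. These flags are not the ones used in
\cite{BKT}.

Our application concerns the quantum cohomology of the cotangent bundle
$T^*X$ of a flag variety $X$, studied in \cite{BMO,MO,Su}. We show that in a
suitable basis its structure constants are the Euler characteristics of the
varieties $M_d$ defined by three Schubert cells (Theorem \ref{thm:cot} and
Corollary \ref{cor:cot}). This gives a ``quantum equals classical'' theorem for
the cotangent bundles of all the Grassmannians of \cite{BKT}. In type $A$ the
classical numbers which occur are computed by the puzzles of Knutson and
Zinn-Justin \cite{KZ}.

One would like the same statement for every flag variety. We prove that it is
false: a formula of our kind exists for no other flag variety of type $A$, and
for no sub-maximal isotropic Grassmannian of subspaces of dimension at least
two (Theorem \ref{thm:sharp}). We do not treat quadrics or the two exceptional
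cominuscule varieties, and we obtain point counts and Hodge-Deligne
polynomials in type $A$ only. Our formulas contain signs, so they are not
positive rules.

The paper is divided according to Lie type. Section \ref{gkn} deals with
type $A$ and with cotangent bundles, Section \ref{lg} with Lagrangian
Grassmannians, and Section \ref{og} with orthogonal Grassmannians. The
negative result is in Section \ref{other}.

\section{The Grassmannian $G(k,n)$}
\label{gkn}

\subsection{Preliminaries}
\label{gknpre}
Let $E$ be an $n$-dimensional vector space over a field $\F$, let $X=G(k,n)$ be
the Grassmannian of $k$-dimensional subspaces of $E$, and put $r=n-k$. For
$U,V,W\in X$, let $M_d(U,V,W)$ be the variety of morphisms $f\colon\bP^1\to X$
of degree $d$ with $f(0)=U$, $f(1)=V$, and $f(\infty)=W$. We define $M_d(U,W)$
in the same way, omitting the condition at $1$. For a locally closed subset
$\Omega\subset X^3$, let $M_d(\Omega)$ be the variety of degree $d$ morphisms
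with $(f(0),f(1),f(\infty))\in\Omega$.

Until Corollary \ref{cor:hodge}, the field $\F$ is finite with $\ell$ elements,
and all sums are over $\F$-rational points. Set
\[
\Gamma(U,V,W)=\sum_{d\geq 0}\#M_d(U,V,W)\,q^d,\qquad
\Gamma(U,W)=\sum_{d\geq 0}\#M_d(U,W)\,q^d .
\]
We write $\binom{a}{b}_\ell$ for the Gaussian binomial coefficient, and
\[
(x)_m=\prod_{i=0}^{m-1}(1-\ell^ix),\qquad
\kappa_m=\prod_{i=1}^m(1-\ell^i),\qquad
g_m=(-1)^m\ell^{m(m-1)/2}.
\]
For a linear map $h$ between spaces of equal dimension, put
$\kappa(h)=\kappa_{\dim\ker h}$. Fix a non-trivial additive character $\psi$ of
$\F$. The following evaluation of a Gauss sum is classical.

\begin{lemma}
\label{lem:gauss}
Let $h\colon P\to Q$ be a linear map of $m$-dimensional spaces. Then
\begin{equation}
\label{gauss}
\sum_{g\in\Iso(Q,P)}\psi(\tr gh)=g_m\,\kappa(h).
\end{equation}
Moreover, $\sum_{w\in Q}\kappa(h+\alpha\otimes w)=0$ for every non-zero linear
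form $\alpha$ on $P$.
\end{lemma}

\begin{proof}
Let $K\subset Q$ have codimension $i$. The sum of $\psi(\tr gh)$ over all
linear maps $g$ which vanish on $K$ is $\ell^{mi}$ if $h(P)\subset K$, and zero
otherwise. The M\"obius function of the lattice of subspaces satisfies
$\mu(0,K)=g_{m-i}$. With $c=\dim\ker h$, the left side of (\ref{gauss}) is
therefore
\[
\sum_i\binom{c}{i}_\ell g_{m-i}\,\ell^{mi}
=g_m\sum_i\binom{c}{i}_\ell(-1)^i\ell^{i(i+1)/2}=g_m\kappa_c,
\]
by the Gaussian binomial theorem. The second statement follows from
(\ref{gauss}), since $\sum_w\psi(\alpha(gw))=0$ whenever $g$ is invertible.
\end{proof}

A subsheaf $S\subset E\otimes\cO_{\bP^1}$ of rank $k$ is determined by its
saturation $\ov S$, together with a submodule of finite colength in each stalk
of $\ov S$, almost all of colength zero. The subbundle $\ov S$ corresponds to a
morphism $f\colon\bP^1\to X$, and $-\deg S=\deg f+\dim_\F H^0(\ov S/S)$. By the
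Hermite normal form, the submodules at a closed point $p$, counted by
$\F$-codimension, have generating series
\[
\zeta_p=\prod_{i=0}^{k-1}\bigl(1-(\ell^iq)^{\deg p}\bigr)^{-1}.
\]
Thus $\zeta_p=1/(q)_k$ for a rational point, and
$\prod_{p\in\bA^1}\zeta_p=1/(\ell q)_k$. For a rational point $p$ we let $S(p)$
denote the image in $E$ of the fiber of $S$ at $p$. It has dimension $k$ exactly
when $S=\ov S$ near $p$, and then $S(p)=f(p)$.

\begin{prop}
\label{twopoint}
For $U,W\in X$ we have
\[
\Gamma(U,W)=\frac{1-\ell^kq}{1-q}\,\sum_{m=0}^k
\binom{\dim(U\cap W)}{k-m}_{\!\ell}\,
\frac{q^m\,\#GL_m(\F)}{(\ell^{r+1}q)_m}.
\]
\end{prop}

\begin{proof}
The sum of $q^{-\deg S}$ over all $S$ with $S(0)=U$ and $S(\infty)=W$ equals
$\Gamma(U,W)\,(q)_k/(\ell q)_k=\Gamma(U,W)(1-q)/(1-\ell^kq)$. Sort these sheaves
by the subspace $A=H^0(S)\subset U\cap W$, of dimension $k-m$. For given $A$
they correspond to subsheaves of $(E/A)\otimes\cO$ of the form $S'(-1)$, where
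$S'=\bigoplus_{i=1}^m\cO(-a_i)$ and all $a_i\geq 0$. Put $a=\sum a_i$. There are
$(\#GL_m)^2\,\ell^{(r+m)a}$ maps $S'(-1)\to(E/A)\otimes\cO$ with images $U/A$ at
$0$ and $W/A$ at $\infty$. Hence each $A$ contributes
\[
q^m\,(\#GL_m)^2\sum_{S'}\frac{(\ell^{r+m}q)^a}{\#\Aut S'}.
\]
Counting in the same way the subsheaves of $\cO^{\oplus m}$ whose quotient is
supported in $\bA^1$ gives
$\#GL_m\sum_{S'}(\ell^mz)^a/\#\Aut S'=1/(\ell z)_m$. Now take $z=\ell^rq$.
\end{proof}

\subsection{Main result for $G(k,n)$}
\label{gknmain}
For $0\leq d\leq k$ let $Y_d=F(k-d,n-d;n)$ be the variety of flags
$A\subset C\subset E$ with $\dim A=k-d$ and $\dim C=n-d$. We say that $V\in X$
is {\em opposite\/} to $y=(A,C)$ if $V\cap C=A$; in this case $V+C=E$. Define
\[
\Phi(y,V)=
\begin{cases}
\kappa_{\dim (V\cap C)/A}&\text{if } A\subset V,\\
0&\text{otherwise,}
\end{cases}
\qquad
\Theta(y,W)=\sum_{W'\text{ opposite to }y}\Gamma(W',W).
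\]
Both functions depend only on the relative position of their arguments, and
$\Theta$ is explicit by Proposition \ref{twopoint}.

\begin{thm}
\label{thm:main}
For any three points $U$, $V$, and $W$ of $G(k,n)$ we have
\[
\Gamma(U,V,W)=\frac{1}{(q)_k}\sum_{d=0}^k(-q)^d\,\ell^{d(d-1)/2-dr}
\sum_{y\in Y_d}\Phi(y,U)\,\Phi(y,V)\,\Theta(y,W).
\]
\end{thm}

Summing over $(U,V,W)\in\Omega_1\times\Omega_2\times\Omega_3$, we see that the
maps which satisfy three arbitrary conditions are counted by sums over the
$Y_d$ of a product of three functions, one for each condition.

\begin{proof}
Consider the series
\[
Z(U,V;W)=\sum_S q^{-\deg S}\,\kappa_{k-\dim S(\infty)},
\]
the sum over all subsheaves $S\subset E\otimes\cO$ of rank $k$ with $S(0)=U$,
$S(1)=V$, and $S(\infty)\subset W$. Let $Z(U;W)$ be the same sum without the
condition at $1$. We compute both series in two ways.

First group the sheaves by their saturation, that is, by the morphism $f$. The
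points other than $0$, $1$, $\infty$ contribute the factor
$\zeta=\prod_{p\neq 0,1,\infty}\zeta_p$. The weighted sum over the submodules at
$\infty$ is a power series $K(W',W)$ which depends only on $W'=f(\infty)$ and
$W$. Therefore
\begin{align}
\label{sat3}
Z(U,V;W)&=\zeta\,\sum_{W'}\Gamma(U,V,W')\,K(W',W),\\
\label{sat2}
Z(U;W)&=\frac{\zeta}{(q)_k}\,\sum_{W'}\Gamma(U,W')\,K(W',W).
\end{align}

Next group the sheaves by their splitting type $S=\bigoplus\cO(-d_i)$, where
$0\leq d_1\leq\dots\leq d_k$. The contribution of this type to $Z(U,V;W)$ is
\[
\frac{q^{\sum d_i}}{\#\Aut S}\,\sum_s\kappa(s_\infty).
\]
Here $s$ runs over the maps $S\to E\otimes\cO$ which take the fibers at $0$ and
$1$ onto $U$ and $V$, and induce a map $s_\infty$ from the fiber at $\infty$ to
$W$; such maps are automatically injective. Suppose that $d_k\geq 2$. Choose a
section $\sigma$ of $\cO(d_k)$ which vanishes at $0$ and $1$ but not at
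$\infty$. The additive group $W$ acts freely on the set of maps $s$, with $w$
adding $\sigma w$ to the last component. This replaces $s_\infty$ by
$s_\infty+\alpha\otimes w$ for a fixed $\alpha\neq 0$. By Lemma \ref{lem:gauss}
every orbit has sum zero, so the contribution vanishes.

For $Z(U;W)$ the section $\sigma$ need not vanish at $1$, and the same argument
applies as soon as $d_k\geq 1$. Only $S=U\otimes\cO$ remains, so $Z(U;W)$ is the
identity matrix. By (\ref{sat2}), the square matrices $\Gamma(\cdot,\cdot)$ and
$\zeta K/(q)_k$ are inverse to each other. Now (\ref{sat3}) gives
\begin{equation}
\label{glue}
(q)_k\,\Gamma(U,V,W)=\sum_{W'}Z(U,V;W')\,\Gamma(W',W).
\end{equation}

It remains to evaluate the contribution to $Z(U,V;W)$ of the type
$\cO^{\oplus(k-d)}\oplus\cO(-1)^{\oplus d}$. A sheaf of this type is given by the
subspace $A=H^0(S)\subset U\cap V\cap W$ of dimension $k-d$ and a subsheaf of
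$(E/A)\otimes\cO$ isomorphic to $\cO(-1)^{\oplus d}$. The latter is the image of
a pencil $h_0+t(h_1-h_0)$, unique up to $GL_d$. So $A$ contributes $q^db(A)$,
where
\[
b(A)=\frac{1}{\#GL_d}\sum_{h_0,h_1}\kappa(h_1-h_0),
\]
the sum over $h_0\in\Iso(\F^d,U/A)$ and $h_1\in\Iso(\F^d,V/A)$ such that
$h_1-h_0$ is a map to $W/A$.

The flags $y=(A,C)$ opposite to $W$ correspond to the maps
$\xi\colon E/A\to\F^d$ which are invertible on $W/A$, taken up to $GL_d$, by
$C/A=\ker\xi$. We have $\Phi(y,U)=\kappa(\xi|_{U/A})$, and similarly for $V$. Two
applications of (\ref{gauss}) give
\[
\sum_C\Phi(y,U)\,\Phi(y,V)=\frac{1}{g_d^2\,\#GL_d}
\sum_{h_0,h_1}\sum_\xi\psi\bigl(\tr\xi(h_1-h_0)\bigr),
\]
where now $h_0$ and $h_1$ are arbitrary isomorphisms onto $U/A$ and $V/A$. Sum
first over the $\ell^{dr}$ maps $\xi$ with a given restriction to $W/A$. The
result is zero unless $h_1-h_0$ has image in $W/A$. In that case the whole inner
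sum is $\ell^{dr}g_d\,\kappa(h_1-h_0)$, by (\ref{gauss}). Hence
$b(A)=g_d\,\ell^{-dr}\sum_C\Phi(y,U)\Phi(y,V)$, and
\[
Z(U,V;W)=\sum_{d=0}^kq^dg_d\,\ell^{-dr}
\sum_{y\in Y_d\text{ opposite to }W}\Phi(y,U)\,\Phi(y,V).
\]
Substituting this in (\ref{glue}) completes the proof.
\end{proof}

\begin{exa}
For three distinct points of $X=\bP^1$ the theorem gives
\[
\Gamma(U,V,W)=\frac{q(1-\ell q)}{(1-q)^2}
\Bigl(1+\frac{(\ell-1)^2q}{1-\ell^2q}\Bigr)=q+(\ell^2-3\ell+3)\,q^2+\cdots.
\]
Indeed, the quadratic maps which fix $0$, $1$, $\infty$ are
$t(t-1+b-c)/(bt-c)$ with $c\neq0$, $b\neq c$, and $b\neq 1$, and there are
$(\ell-1)^2-(\ell-2)$ of these.
\end{exa}

From now on the ground field is $\C$. We recall the classification of triples
of subspaces, or representations of the $D_4$ quiver. For any $U,V,W\in X$, the
space $E$ has a direct sum decomposition, compatible with all three subspaces,
into lines and planes, where $U$, $V$, and $W$ meet each of the planes in three
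distinct lines. In particular, $GL_n$ has finitely many orbits on $X^3$.

Let $\cE(Z)\in\Z[u,v]$ be the Hodge-Deligne polynomial of a variety $Z$. Put
$\ell=\cE(\bA^1)=uv$, and define $\Phi$ and $\Gamma(W',W)$ by the formulas above
with this value of $\ell$. For a constructible function $\varphi$ on $Z$ we write
$\int_Z\varphi\,d\cE=\sum_cc\,\cE(\varphi^{-1}(c))$. Let
$R_d\subset Y_d\times X$ be the set of pairs $(y,W')$ with $W'$ opposite to $y$.

\begin{cor}
\label{cor:hodge}
For every locally closed subset $\Omega\subset X^3$, the series
$\sum_d\cE(M_d(\Omega))\,q^d$ is equal to
\[
\frac{1}{(q)_k}\sum_{d=0}^k(-q)^d\,\ell^{d(d-1)/2-dr}
\int_{R_d\times\Omega}\Phi(y,U)\,\Phi(y,V)\,\Gamma(W',W)\,d\cE .
\]
\end{cor}

\begin{proof}
Both sides are additive in $\Omega$, so we may assume that $\Omega$ lies in one
$GL_n$-orbit. The stabilizer of a triple is the group of units of a finite
dimensional algebra, hence is a special group. All the varieties which occur are
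thus Zariski locally trivial over $\Omega$, and we may assume that $\Omega$ is a
point. By the classification, this point can be chosen to be defined over $\Z$.
Take the coefficient of a power of $q$ in the difference of the two sides and
clear the powers of $\ell$. The result is $\cE$ of an integer linear combination
of schemes of finite type over $\Z$. By Theorem \ref{thm:main}, this combination
has point count zero over every finite field. A theorem of Katz \cite{Ka} states
that such a combination has Hodge-Deligne polynomial zero.
\end{proof}

\subsection{Euler characteristics}
\label{gkneuler}
Let $\chi$ denote the topological Euler characteristic. We use freely that
integration with respect to $\chi$ satisfies Fubini's theorem, and that
$\chi(Z)=\chi(Z^S)$ when a torus $S$ acts on $Z$. For a triple $x\in X^3$ set
\[
\gamma_d(x)=\chi(M_d(x)),\qquad \gamma=\sum_{d\geq0}\gamma_d\,q^d,
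\]
and let $\tau_d(x)$ be the Euler characteristic of the set of $y\in Y_d$ which
are opposite to all three points of $x$. Let $O_e\subset X^3$ be the set of
triples whose pairwise intersections all equal one subspace of dimension $k-e$,
and whose pairwise sums all equal one subspace of dimension $k+e$.

\begin{thm}
\label{thm:euler}
We have the following identity of functions on $G(k,n)^3$:
\[
\gamma=\frac{1}{(1-q)^k}\sum_{d=0}^k(-q)^d\,\tau_d
=\sum_{e=0}^{\min(k,r)}\Bigl(\frac{q}{1-q}\Bigr)^e\,\one_{O_e}.
\]
\end{thm}

\begin{proof}
Put $u=v=1$ in Corollary \ref{cor:hodge}. Then $\kappa_m$ and $\#GL_m$ vanish
for $m>0$. So $\Phi$ becomes the indicator function of $R_d$ and $\Gamma(W',W)$
becomes the identity matrix, which gives the first equality.

For the second, decompose a triple into lines and planes, and let a torus scale
each summand. The number $\tau_d$ is the Euler characteristic of the set of fixed
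pairs $(A,C)$ such that $C$ has codimension $d$, meets each of the three
subspaces in $A$, and spans $E$ with each of them. Hence $\sum z^d\tau_d$ is a
product over the summands. A line contained in all three subspaces lies in $A$
or outside $C$, and gives the factor $1+z$. A line contained in none of them
lies in $C$, and gives $1$. Any other line gives $0$. In a plane, $C$ must be a
line distinct from the three given ones, and the factor is $-z$. Thus
$\sum z^d\tau_d$ equals $(1+z)^{k-e}(-z)^e$ on $O_e$ and vanishes elsewhere. Now
put $z=-q$.
\end{proof}

Given a full flag $F_\bull$, choose an adapted basis of $E$. Each Schubert cell
of $X$ or $Y_d$ contains one coordinate point. Let $\Omega_\la(F_\bull)$ be the
cell of $X$ of codimension $|\la|$ indexed by the partition $\la$. We define
$\Omega^{(d)}_\la(F_\bull)\subset Y_d$ to be the union of those cells whose
coordinate point is opposite to that of $\Omega_\la(F_\bull)$. There are
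$\binom kd$ such cells.

\begin{cor}
\label{cor:cells}
Let $\la$, $\mu$, $\nu$ be any partitions in the $k\times r$ rectangle and let
$F_\bull$, $G_\bull$, $H_\bull$ be any flags. With
$\Omega=\Omega_\la(F_\bull)\times\Omega_\mu(G_\bull)\times\Omega_\nu(H_\bull)$, we
have
\[
\sum_{d\geq0}\chi(M_d(\Omega))\,q^d=\frac{1}{(1-q)^k}\sum_{d=0}^k(-q)^d\,
\chi\bigl(\Omega^{(d)}_\la(F_\bull)\cap\Omega^{(d)}_\mu(G_\bull)\cap
\Omega^{(d)}_\nu(H_\bull)\bigr).
\]
\end{cor}

\begin{proof}
The function
$y\mapsto\chi\{V\in\Omega_\la(F_\bull)\mid V\text{ is opposite to }y\}$ is
constant on the Schubert cells of $Y_d$. Evaluating it at the coordinate points
by means of the diagonal torus shows that it is the indicator function of
$\Omega_\la^{(d)}(F_\bull)$. Now integrate Theorem \ref{thm:euler} over $\Omega$.
\end{proof}

\begin{remark}
The variety $O_e$ is open in the triple fiber product of $F(k-e,k,k+e;n)$ over
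$F(k-e,k+e;n)$, and has dimension $kr+ne$. Suppose that the flags are general
and $|\la|+|\mu|+|\nu|=kr+nd$. Then $O_e\cap\Omega$ is empty for $e<d$, and the
coefficient of $q^d$ in Theorem \ref{thm:euler} shows that the Gromov-Witten
invariant $\#M_d(\Omega)$ equals $\#(O_d\cap\Omega)$. By the projection formula
this is a triple intersection number on $F(k-d,k+d;n)$. So the formula of
\cite[Cor.\ 1]{BKT} is the lowest order term of ours.
\end{remark}

\subsection{Quantum cohomology of the cotangent bundle}
\label{cot}
In this subsection $X=G/P$ is any flag variety of a simply connected semisimple
group, $m=\dim X$, and $T\subset G$ is a maximal torus. Degrees lie in
$H_2(X,\Z)$, and $\gamma$ is defined as before.

For a $T$-invariant constructible function $\varphi$ on a projective $T$-variety
$Z$, let $c_i(\varphi)\in H^T_{2i}(Z)$ be the components of its equivariant
Chern-Schwartz-MacPherson class \cite{Oh}, and put
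$c(\varphi)=\sum\hbar^ic_i(\varphi)$. The map $c$ is linear and commutes with
push-forward. If $Z$ is smooth, then $\ep_Z:=c(\one_Z)$ equals
$\prod(\hbar+x_i)$, where the $x_i$ are the Chern roots of $TZ$. Every $\varphi$
is a linear combination of push-forwards of constant functions on smooth
projective $T$-varieties, and this implies the following standard facts for
smooth $Z$.

\smallskip
(i) If $p\colon Z'\to Z$ is smooth, then
$c(p^*\varphi)=\ep_{Z'}\,p^*(c(\varphi)/\ep_Z)$.

(ii) At $\hbar=0$, the restriction of $c(\varphi)$ to an isolated fixed point $z$
is $\varphi(z)\eu(T_zZ)$, where $\eu$ is the equivariant Euler class.

(iii) If $Z^\circ$ is the complement of an invariant simple normal crossing
divisor, then $c(\one_{Z^\circ})=\prod(\hbar+x_i)$, with $x_i$ the Chern roots of
the logarithmic tangent bundle \cite{Al}.

\smallskip
We extend scalars to the fraction field of $H_T^*(\mathrm{pt})[\hbar]$ and write
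$\ep=\ep_X$. Put $\langle a,b\rangle=\int_Xab/\ep$, and define a commutative
product $\circ$ on $H^*_T(X)[[q]]$ by
\begin{equation}
\label{circ}
\langle a_1\circ a_2,a_3\rangle=\int_{X^3}c(\gamma)\cdot
\frac{a_1}{\ep}\boxtimes\frac{a_2}{\ep}\boxtimes\frac{a_3}{\ep}.
\end{equation}
The right side is symmetric in the $a_i$. For $d\neq0$ the push-forward of
$\gamma_d$ to $X^2$ vanishes, since $\C^*$ acts on $M_d(U,W)$ without fixed
points by rotating $\bP^1$. It follows that $a\circ\ep=a$.

Let $\C^*$ scale the fibers of $T^*X$ with weight $-\hbar$, so that
$\eu(T^*X)=(-1)^m\ep$. The equivariant Gromov-Witten invariants of $T^*X$ are
\[
(a_1,\dots,a_s)_d=\int_{\ov M_{0,s}(X,d)}
\frac{\ev_1^*a_1\cdots\ev_s^*a_s}{\eu(R\Gamma(f^*T^*X))}.
\]
With the customary change of sign in $q$, the quantum product $*$ of $T^*X$ is
defined by
\[
(-1)^m\langle a_1*a_2,a_3\rangle=\sum_d(-1)^{c_1(X)\cdot d}\,(a_1,a_2,a_3)_d\,q^d .
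\]
It is commutative and associative, with unit $1$.

\begin{thm}
\label{thm:cot}
For any flag variety $X$ and any classes $a$ and $b$, we have
$a*b=\ep*(a\circ b)$.
\end{thm}

We need two preparations. Let $Y$ be a flag variety of $G$ and $\beta$ a
$G$-invariant constructible function on $Y\times X$. Define an operator from
classes on $X$ to classes on $Y$ by
\[
[\beta](a)=\pr_{Y*}\bigl(c(\beta)\cdot\pr_X^*(a/\ep)\bigr).
\]
The function $\beta$ is a linear combination of push-forwards of functions
$\one_Z$, where $Z$ is a smooth projective $G$-variety over $Y\times X$. Such a
$Z$ is smooth over both factors. By (i), the operator $[\beta]$ therefore sends
$c(\varphi)$ to the class of $y\mapsto\int_X\beta(y,x)\varphi(x)\,d\chi$. The
same holds when $[\beta]$ acts on one factor of $X^3$.

Next let $\ov M$ be the coarse moduli space of $\ov M_{0,3}(X,d)$, and let
$M\subset\ov M$ be the open set of maps with smooth domain. Near a point $x$, the
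space $\ov M$ is the quotient of a smooth chart by $\Aut x$. In this chart the
boundary is a union of coordinate hyperplanes, one for each node \cite{FP}, and
the action is free away from the boundary.

\begin{lemma}
\label{lem:boundary}
Let $\Delta=\sum n_i\Delta_i$ be a linear combination of boundary divisors of
$\ov M_{0,3}(X,d)$. Put $\varphi_\Delta(x)=n_i/\#\Aut x$ if $x\in\Delta_i$ has
exactly one node, and $\varphi_\Delta(x)=0$ at all other points. Then
$\Delta\cdot c(\one_M)=\hbar\,c(\varphi_\Delta)$.
\end{lemma}

\begin{proof}
By linearity we may assume that all $n_i$ are positive and that $\Delta$ descends
to a Cartier divisor on $\ov M$. Choose an equivariant resolution
$\rho\colon Z\to\ov M$, an isomorphism over $M$, such that
$\rho^*\Delta=\sum m_jE_j$ has simple normal crossings. Let $E_j^\circ$ be the
complement in $E_j$ of the other components. The logarithmic tangent bundle of
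$Z$ restricts on $E_j$ to an extension of that of $E_j$ by a trivial line bundle.
By (iii), $E_j\cdot c(\one_M)=\hbar\,c(\one_{E_j^\circ})$. So the lemma holds with
$\varphi_\Delta$ replaced by the function
$x\mapsto\sum m_j\,\chi(E_j^\circ\cap\rho^{-1}(x))$. By A'Campo's formula
\cite{AC}, this is the Euler characteristic of the Milnor fiber at $x$ of a local
equation of $\Delta$. That fiber is the free quotient by $\Aut x$ of the Milnor
fiber of a monomial, with one variable for each node. The latter has Euler
characteristic $n_i$ when there is one node, and zero when there are several.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cot}]
For a degree $e\neq0$, let $\beta_e(x,y)$ be the integral of $1/\#\Aut$, with
respect to $\chi$, over the moduli space of two-pointed maps of degree $e$ with
smooth domain whose marked points go to $x$ and $y$. This function is symmetric
and $G$-invariant, so it is determined by its values at $T$-fixed pairs. The
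$T$-fixed maps are the covers $z\mapsto z^j$ of $T$-stable curves, marked at $0$
and $\infty$. Hence for $x,y\in X^T$ we have
\begin{equation}
\label{beta}
\beta_e(x,y)=\sum 1/j,
\end{equation}
the sum over the $T$-stable curves $C$ joining $x$ to $y$ and the integers $j$
with $j[C]=e$. Let $D$ be the first Chern class of an ample $G$-equivariant line
bundle $L$ on $X$, and put
\[
Q=D+\hbar\sum_{e\neq0}(D\cdot e)\,q^e\,[\beta_e].
\]
This operator is self-adjoint for $\langle\ ,\ \rangle$.

We first show that $Q(a\circ b)=a\circ Q(b)$. Let $\Delta_{i,e}$ be the boundary
divisor on which a part of degree $e$ carries the $i$th marked point and no other.
We have the relation (compare \cite{LP})
\begin{equation}
\label{divrel}
\ev_1^*D+\sum_e(D\cdot e)\,\Delta_{1,e}=\ev_2^*D+\sum_e(D\cdot e)\,\Delta_{2,e}.
\end{equation}
To see this, twist the pullback of $L$ to the universal curve by $-(D\cdot d)$
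times the third section. Over each boundary divisor, twist further by
$D\cdot e$ times the side of the node which misses that section, where $e$ is
the degree of this side. The resulting equivariant line bundle is trivial on the
fibers, so its restrictions to the first two sections agree, which is
(\ref{divrel}).

The points of $\Delta_{1,e}$ with one node consist of a two-pointed map of degree
$e$ glued to a three-pointed map of degree $d-e$. So the push-forward of
$\varphi_{\Delta_{1,e}}$ to $X^3$ is
$\int_X\beta_e(x_1,x)\,\gamma_{d-e}(x,x_2,x_3)\,d\chi$. Multiply (\ref{divrel}) by
$c(\one_M)$, apply Lemma \ref{lem:boundary}, push forward to $X^3$, and sum over
$d$. We find that $Q$ has the same effect on $c(\gamma)$ whether it acts on the
first or the second factor. By symmetry this holds for any two factors, and our
claim follows from (\ref{circ}).

We show next that $D*a=Q(a)+\theta a$ for a scalar series $\theta$. This is a form
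of Su's quantum Chevalley formula \cite{Su}; we derive it in order to fix the
signs. For $e\neq 0$, the virtual class of $\ov M_{0,2}(T^*X,e)$ pushes forward
to $\hbar$ times a rational linear combination of the classes of the conormal
varieties of the $G$-orbits in $X\times X$ \cite{BMO,Su}. The class of the
characteristic cycle of a function $\varphi$ restricts on the zero section to
$\pm c(\varphi)$ \cite{AMSS}. Hence there is a $G$-invariant function
$\varphi_e$ on $X\times X$ such that
\[
(a,b)_e=\hbar\,\langle[\varphi_e](a),b\rangle .
\]
Let $x\neq y$ be fixed points, and let $a$ and $b$ restrict to $1$ at $x$ and $y$,
respectively, and to $0$ at all other fixed points. By (ii), the right side is
congruent to $\hbar\,\varphi_e(x,y)/\eu(T_xX)\eu(T_yX)$ modulo $\hbar^2$.

We compute the left side by localization on $\ov M_{0,2}(X,e)$, as in \cite{GP}.
If $f$ is a $T$-fixed cover of class $e'$ of a curve joining $x'$ to $y'$, then
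Serre duality gives
\[
\frac{1}{\eu(R\Gamma(f^*T^*X))}=(-1)^{c_1(X)\cdot e'-m}\,
\frac{\prod_w(\hbar+w)}{\ep|_{x'}\,\ep|_{y'}},
\]
where $w$ runs over the weights of $H^0(f^*TX)$. Exactly one of these is zero,
because no two tangent weights at $x'$ are proportional. Thus every
non-contracted component of a fixed stable map contributes a factor $\hbar$, and
no other factor has a pole at $\hbar=0$. Modulo $\hbar^2$ only the irreducible
covers in (\ref{beta}) remain. The tangent weights of $\ov M_{0,2}(X,e)$ at such
a cover are the non-zero $w$, and its automorphism group has order $j$. We
conclude that $\varphi_e=(-1)^{c_1(X)\cdot e+m}\beta_e$ away from the diagonal.
The indicator function of the diagonal gives the identity operator, so the
divisor equation yields $D*a=Q(a)+\theta a$.

The restrictions of $D$ to the fixed points are distinct, so $D$ generates the
localized quantum ring. The operator $b\mapsto a\circ b$ commutes with quantum
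multiplication by $D$, hence with quantum multiplication by every class.
Therefore $\ep*(a\circ b)=a\circ(\ep*b)=b*(a\circ\ep)=b*a$.
\end{proof}

The identity of Theorem \ref{thm:cot} specializes to $\C^*$-equivariant
cohomology with $\hbar$ inverted, where $\ep$ is a unit for the quantum product.
For each Schubert cell $\Omega_\la$ of $X$, define $s_\la$ by
$\ep*s_\la=c(\one_{\Omega_\la})$. The classes $c(\one_{\Omega_\la})$ form, up to
sign, the stable basis of \cite{MO} (see \cite{AMSS}), and $\pm\ep$ is the class of
the zero section. Let $\nu'$ be the index Poincar\'e dual to $\nu$.

\begin{cor}
\label{cor:cot}
In the $\C^*$-equivariant quantum cohomology of $T^*X$ we have
\[
s_\la*s_\mu=\sum_{\nu,d}
\chi\bigl(M_d(\Omega_\la\times\Omega_\mu\times\Omega_{\nu'})\bigr)\,q^d\,s_\nu,
\]
where the three cells are in general position. If $X=G(k,n)$, then
\[
s_\la*s_\mu=\frac{1}{(1-q)^k}\sum_\nu\sum_{d=0}^k(-q)^d\,
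\chi\bigl(\Omega^{(d)}_\la\cap\Omega^{(d)}_\mu\cap\Omega^{(d)}_{\nu'}\bigr)\,s_\nu .
\]
\end{cor}

\begin{proof}
For constructible functions $\varphi$ and $\varphi'$ in general position on a flag
variety $Z$, Sch\"urmann's formula \cite{Sc} states that
$\int_Zc(\varphi)c(\varphi')/\ep_Z=\int_Z\varphi\varphi'\,d\chi$. Take $Z=X$ and
count torus fixed points in the intersection of two opposite cells; this shows
that $c(\one_{\Omega_\nu})$ and $c(\one_{\Omega_{\nu'}})$ are dual bases for
$\langle\ ,\ \rangle$. Taking $Z=X^3$ in (\ref{circ}), we see that the first
formula gives the structure constants of $\circ$ in the basis
$c(\one_{\Omega_\la})$. Now apply Theorem \ref{thm:cot} and Corollary
\ref{cor:cells}.
\end{proof}

The Euler characteristic of a general triple intersection of Schubert cells in a
two-step flag variety is computed by puzzles in \cite{KZ}. So Corollary
\ref{cor:cot} gives a signed puzzle rule for $T^*G(k,n)$. Since Theorem
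\ref{thm:euler} is an identity of $G$-invariant functions, substituting it in
(\ref{circ}) determines the $T\times\C^*$-equivariant product as well.

\section{The Lagrangian Grassmannian $LG(n,2n)$}
\label{lg}

\subsection{Preliminaries}
\label{lgpre}
We prepare the symplectic and orthogonal cases together. Let $E=\C^{2N}$ carry a
non-degenerate skew-symmetric or symmetric form, and let $X$ be a connected
component of the variety of maximal isotropic subspaces. For $0\leq j\leq N$, let
$Y_j$ be the variety of flags $A\subset C$, where $C$ is maximal isotropic and
$\dim A=N-j$. In the orthogonal case we require that $C\in X$ if and only if $j$ is
even. A point $V\in X$ is {\em opposite\/} to $(A,C)$ if $V\cap C=A$. With this
convention we define $\gamma$, $\tau_j$, and $\Omega^{(j)}_\la(F_\bull)$ as in
Section \ref{gkneuler}, using isotropic flags and hyperbolic bases. Let $O_e$ be
the set of triples whose pairwise intersections all equal one subspace of
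dimension $N-e$.

\begin{prop}
\label{normalform}
For any $U,V,W\in X$ there is an orthogonal decomposition
\[
E=H_1\oplus\dots\oplus H_{N-e}\oplus(K\otimes\C^2),\qquad\dim K=e,
\]
compatible with the three subspaces, with the following properties. Each $H_i$ is
spanned by two isotropic vectors $v_i$, $v_i'$, and each of $U$, $V$, $W$ contains
one of them. The three subspaces meet $K\otimes\C^2$ in $K\otimes p_1$,
$K\otimes p_2$, $K\otimes p_3$, for distinct lines $p_i\subset\C^2$. The form on
$K\otimes\C^2$ is the product of a symplectic form on $\C^2$ and a form on $K$,
which is symmetric if $E$ is symplectic and skew-symmetric if $E$ is orthogonal.
\end{prop}

\begin{proof}
Suppose that two of the subspaces, say $U$ and $V$, share a vector $v\neq0$.
Choose an isotropic vector $v'$ which is not orthogonal to $v$, and take $v'\in W$
if $v\notin W=W^\perp$. Let $H$ be the span of $v$ and $v'$. An isotropic subspace
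containing $v$ lies in $\C v\oplus H^\perp$, and similarly for $v'$. So $H$ splits
off. By induction we may assume that the subspaces are pairwise complementary.
Then $V$ is the graph of an isomorphism between $U$ and $W$, and we identify both
with $K$. The pairing of $U$ with $W$ is a non-degenerate form on $K$, and it has
the stated symmetry because $V$ is isotropic.
\end{proof}

Choose a basis of $K$ which consists of mutually orthogonal hyperbolic pairs
$u_i^\pm$, $1\leq i\leq\lfloor e/2\rfloor$, and of one further vector $u_0$
orthogonal to them if $e$ is odd. Let $S$ be the torus which scales each pair
$(v_i,v_i')$ and each pair $(u_i^+,u_i^-)$ by $(t,t^{-1})$, with independent
parameters $t$. It fixes $U$, $V$, and $W$. An $S$-fixed maximal isotropic subspace
is a direct sum of the following pieces:

\smallskip
(a) one of the lines $\C v_i$, $\C v'_i$, for each $i$;

(b) a subspace of $u_i^+\otimes\C^2$ and its annihilator in $u_i^-\otimes\C^2$, for
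each $i$;

(c) a line in $u_0\otimes\C^2$, if $e$ is odd.

\smallskip\noindent
The triple lies in $O_e$ if $U$, $V$, and $W$ make the same choices in (a).
Otherwise it lies in none of the sets $O_{e'}$.

\begin{prop}
\label{tripod}
For $0\leq e\leq N$ we have
\[
\one_{O_e}=(-1)^{\lfloor e/2\rfloor}\sum_{j=0}^e(-1)^j\binom{N-j}{e-j}\,\tau_j .
\]
\end{prop}

\begin{proof}
We compute $\sum z^j\tau_j$ at a triple from the $S$-fixed pairs $(A,C)$. If two of
$U$, $V$, $W$ choose different lines in some $H_i$, then their intersections with
$C$ differ, and the sum is zero. Otherwise each $H_i$ gives the factor $1+z$. In
$K\otimes\C^2$, the subspace $C$ must meet all three subspaces trivially. This
forces each subspace chosen in (b) or (c) to be given by a line of $\C^2$ other
than $p_1$, $p_2$, $p_3$, a choice with Euler characteristic $-1$. Hence
\[
\sum_jz^j\tau_j=\sum_e(-1)^{\lceil e/2\rceil}z^e(1+z)^{N-e}\,\one_{O_e}.
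\]
Substitute $z=x/(1-x)$, multiply by $(1-x)^N$, and compare the coefficients of
$x^e$.
\end{proof}

\subsection{Main result for $LG(n,2n)$}
\label{lgmain}
Let $X=LG(n,2n)$, so that $N=n$. Define
\[
w_{2i}=\Bigl(\frac{q^2}{1-q^2}\Bigr)^i,\qquad w_{2i+1}=\frac{q}{1-q}\,w_{2i},\qquad
b_j=(-1)^j\sum_{e=j}^n(-1)^{\lfloor e/2\rfloor}\binom{n-j}{e-j}\,w_e .
\]

\begin{thm}
\label{thm:lg}
On $LG(n,2n)^3$ we have
$\gamma=\sum_{e=0}^nw_e\,\one_{O_e}=\sum_{j=0}^nb_j\,\tau_j$.
\end{thm}

\begin{proof}
The number $\gamma_d(U,V,W)$ is the Euler characteristic of the set of maps in
$M_d(U,V,W)$ with image in $X^S$. This set is empty unless the three points lie in
one component of $X^S$, that is, unless the triple lies in $O_e$. The component is
then a product of projective lines, one for each choice in (b) and (c), and the
three points have distinct images in every factor. A factor of type (b) has degree
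$2$ in $X$, and the factor of type (c) has degree $1$. By Theorem \ref{thm:euler},
the series $\gamma$ for three distinct points of $\bP^1$ is $q/(1-q)$. Multiplying
over the factors gives $w_e$. The second equality is Proposition \ref{tripod}.
\end{proof}

The proof of Corollary \ref{cor:cells} applies without change, and we combine it
with Corollary \ref{cor:cot}.

\begin{cor}
\label{cor:lg}
Let $\Omega=\Omega_\la\times\Omega_\mu\times\Omega_\nu$ be a product of Schubert
cells of $LG(n,2n)$, relative to any three isotropic flags. Then
\[
\sum_{d\geq0}\chi(M_d(\Omega))\,q^d=\sum_{j=0}^nb_j\,
\chi\bigl(\Omega^{(j)}_\la\cap\Omega^{(j)}_\mu\cap\Omega^{(j)}_\nu\bigr).
\]
For general flags, this series is the coefficient of $s_{\nu'}$ in the product
$s_\la*s_\mu$ on $T^*LG(n,2n)$.
\end{cor}

\section{The orthogonal Grassmannian $OG(n+1,2n+2)$}
\label{og}

\subsection{Preliminaries}
Let $X=OG(n+1,2n+2)$, which is also the maximal orthogonal Grassmannian of type
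$B_n$. We keep the notation of Section \ref{lgpre}, with $N=n+1$. There are two
differences from the Lagrangian case. The form on $K$ is symplectic, so $e$ is
even. Also, the Pl\"ucker line bundle is the square of the ample generator of the
Picard group, so each projective line of type (b) has degree $1$. Define
\[
b'_j=(-1)^j\sum_{j\leq 2i\leq n+1}\binom{n+1-j}{2i-j}\Bigl(\frac{-q}{1-q}\Bigr)^i .
\]

\subsection{Main result for $OG(n+1,2n+2)$}

\begin{thm}
\label{thm:og}
On $OG(n+1,2n+2)^3$ we have
\[
\gamma=\sum_{2i\leq n+1}\Bigl(\frac{q}{1-q}\Bigr)^i\,\one_{O_{2i}}
=\sum_{j=0}^{n+1}b'_j\,\tau_j .
\]
\end{thm}

\begin{proof}
As for Theorem \ref{thm:lg}, the function $\gamma$ vanishes outside the sets
$O_{2i}$. For a triple in $O_{2i}$, the relevant component of $X^S$ is a product
of $i$ projective lines of degree $1$, each of which contributes $q/(1-q)$. The
second equality is Proposition \ref{tripod}.
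\end{proof}

\begin{cor}
\label{cor:og}
Corollary \ref{cor:lg} holds for $OG(n+1,2n+2)$ and its cotangent bundle, with
$b_j$ replaced by $b'_j$ and the sum taken over $0\leq j\leq n+1$.
\end{cor}

\section{Other flag varieties}
\label{other}

Let $X$ be a flag variety of $G$. Call a function on $X^3$ {\em classical\/} if it
is a linear combination of functions of the form
\[
(x_1,x_2,x_3)\longmapsto\int_YK_1(y,x_1)\,K_2(y,x_2)\,K_3(y,x_3)\,d\chi,
\]
where $Y$ is a flag variety of $G$ and the $K_i$ are $G$-invariant functions on
$Y\times X$. Theorems \ref{thm:euler}, \ref{thm:lg}, and \ref{thm:og} show that
every $\gamma_d$ is classical for the Grassmannians considered above.

\begin{thm}
\label{thm:sharp}
Let $X$ be a flag variety of type $A$ with at least two steps, or the Grassmannian
of $k$-dimensional isotropic subspaces of a symplectic or orthogonal space of
dimension at least $2k+2$, where $k\geq 2$. Then $\gamma_d$ is not classical for
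some $d$.
\end{thm}

\begin{proof}
First let $X$ be the variety $F(3)$ of flags $(p,L)$ in $\bP^2$. We restrict all
functions to the triples $(p_i,L_i)$ with $p_i\notin L_j$ for $i\neq j$. Let
$\delta$ be the indicator function of the triples with collinear $p_i$, and
$\delta'$ that of the triples with concurrent $L_i$. All four values of
$(\delta,\delta')$ occur.

We claim that every classical function restricts to a linear combination of $1$,
$\delta$, and $\delta'$. We may assume that $Y=F(3)$ and that each $K_i$ imposes a
closed Schubert condition on $(p,L)$. If one condition is vacuous, the function
depends only on a pair of opposite flags and is constant. Assume that none is
vacuous. If one of them includes an equation $p=p_i$, then the intersection is
empty unless the other two are $p_j\in L$, and the function is $\delta$ or $0$.
Dually, an equation $L=L_i$ gives $\delta'$ or $0$. In the remaining cases each
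condition is $p_i\in L$ or $p\in L_i$. Three conditions of the same kind give
$2\delta$ or $2\delta'$, and mixed conditions have exactly one solution. This
proves the claim.

Along a map of degree $(1,1)$, the point $p$ moves on a line and $L$ moves in a
pencil, and the map is determined by three of its values. So $\gamma_{(1,1)}$
vanishes unless $\delta=\delta'=1$. It equals $1$ at three points of the curve
obtained by joining a point moving on a line to a fixed point off that line. No
linear combination of $1$, $\delta$, and $\delta'$ has these properties.

In general, choose a torus $S\subset G$ whose centralizer has semisimple part
$SL_3$, acting on a three-dimensional subspace $E_0$ (isotropic, if there is a
form). Then $X^S$ has a component isomorphic to $F(3)$. In type $A$, it consists of
flags in which $E_0$ is divided among three different graded pieces. In the other
types, it consists of the sums of a line $p\subset E_0$, the annihilator in $E_0^*$
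of a plane containing $p$, and a fixed coordinate subspace of dimension $k-2$. The
components of $Y^S$ are flag varieties of $SL_3$, so classical functions on $X^3$
restrict to classical functions on $F(3)^3$.

Let $d$ be the image of $(1,1)$ in $H_2(X,\Z)$. By localization, $\gamma_d$
restricts to the sum of the $\gamma_{(a,b)}$ over all degrees $(a,b)$ with image
$d$. Pairing with an ample class shows that any such degree other than $(1,1)$ has
$a=0$ or $b=0$, and then $\gamma_{(a,b)}$ vanishes on the triples considered above.
Hence $\gamma_d$ is not classical.
\end{proof}

\end{document}
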